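\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
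\newcommand{\pQ}{{}^p\mathbb{Q}^{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\MHM}{MHM}
\DeclareMathOperator{\IC}{IC}

\begin{document}

\title{Derived tautological systems as direct images from the group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify the Chevalley--Eilenberg--Euler--Koszul complex of the cone over a projective homogeneous space with a direct image from the acting group, by an explicit inclusion of complexes. This gives a short proof of the Hodge theoretic part of the main theorem of G\"orlach, Reichelt, Sevenheck and Walther. The product formulas in that theorem are false in general. We prove that they hold exactly when the space has the Betti numbers of a projective space.
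\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note is concerned with the main theorem of \cite{GRSW}, which describes a derived version of the tautological systems of \cite{GRSSW,GS} and relates it to the local cohomology of a cone. That theorem cannot be proved as stated, because three of its formulas fail already for $\PP^1\times\PP^1$. We give a short proof of its other assertions, and we prove the three formulas in exactly the cases in which they are true.

\medskip

We first fix the setting. Let
\[
X=G_0/P_0,\qquad d:=\dim X>0,
\]
with $G_0$ a connected reductive group over $\C$ and $P_0$ a parabolic subgroup. (Reductivity is a standing hypothesis in \cite[Sections 3 and 4]{GRSW}; for other groups see Remark~\ref{rmk:nonred}.) Given a very ample equivariant line bundle $\mathscr L$ on $X$, put $V=H^0(X,\mathscr L)^\vee$, let $\hat X\subseteq V$ be the cone over $X$, and set $Y=\hat X\setminus\{0\}$. The group $G=\C^*\times G_0$ acts on $V$ by a representation $\rho$ in which $\C^*$ scales, and $Y$ is an orbit. Choose $y_0\in Y$ over the base point of $X$. Its stabilizer $P\subseteq G$ projects isomorphically onto $P_0$. We factor the orbit map $g\mapsto gy_0$ as
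\[
f\colon G\xrightarrow{\ \pi\ }Y\xrightarrow{\ \iota\ }V .
\]

Write $Z_V(\xi)$ for the vector field by which $\xi\in\fg=\operatorname{Lie}G$ acts on functions. Let $\cA_V=\cO_V\otimes\cU(\fg)$ be the algebra in which $[\xi,\varphi]=Z_V(\xi)\varphi$ for $\varphi\in\cO_V$; it maps to $\cD_V$. For an $\cA_V$-module $M$ and a character $\beta$ of $\fg$, we denote by $M\{\beta\}$ the same $\cO_V$-module with $\xi$ acting as $\xi+\beta(\xi)$. Put $\tr=\operatorname{trace}\circ\,\mathrm d\rho$.

\begin{dfn}[\cite{GS,GRSW}]
The \emph{Chevalley--Eilenberg--Euler--Koszul complex} with parameter $\beta$ is
\[
\hat T(\beta)=\hat T(\rho,\hat X,\beta):=\cD_V\otimes^{\mathbb L}_{\cA_V}\cO_{\hat X}\{\tr-\beta\}.
\]
If $\hat X$ is Gorenstein, $\gamma$ denotes the character with $\omega_Y\cong\cO_Y\{-\gamma\}$.
\end{dfn}

For a variety $Z$, let $d_Z$ be its dimension and $a$ its map to a point. Direct images are those of \cite{HTT}, so that $H^ma_+\cO_Z=H^{m+d_Z}(Z,\C)$ for smooth $Z$, and $f_\dag=\DD f_+\DD$. We abbreviate
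\[
n=d_V,\qquad c=d_V-d_{\hat X},\qquad \delta=H^n_{\{0\}}\cO_V .
\]
For Gorenstein $\hat X$, \cite[Theorem 1.2]{GRSW} asserts that $\hat T(0)$ and $\hat T(\gamma)$ underlie complexes of mixed Hodge modules, that the weights of local cohomology are as in (2) below, and that the following \emph{product formulas} hold:
\begin{align}
\hat T(0)&\cong\iota_+\cO_Y\otimes_\C a_+\cO_{P},\label{eq:F1}\\
\hat T(\gamma)&\cong\iota_\dag\cO_Y\otimes_\C a_\dag\cO_{P}[d_{P}],\label{eq:F2}\\
H^{-k}\hat T(0)&\cong\bigl(\delta\otimes H^{d_P-d-k}(P,\C)\bigr)\oplus\bigoplus_{i+j=d_P-k}H^{c+i}_{\hat X}\cO_V\otimes H^j(P,\C)\quad\text{for all }k.\label{eq:F3}
\end{align}
We prove the following. The Gorenstein hypothesis is needed only where $\gamma$ occurs.

\begin{thm}[{see Proposition~\ref{prop:cone}, Theorem~\ref{thm:main}, Corollary~\ref{cor:dual} and Section~\ref{sec:orbit}}]\label{thm:intro}
\leavevmode
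\begin{enumerate}
\item There are isomorphisms in $D^b_h(\cD_V)$
\[
\hat T(0)\cong f_+\cO_G\qquad\text{and, for Gorenstein $\hat X$,}\qquad \hat T(\gamma)\cong f_\dag\cO_G[d_P].
\]
Hence both complexes underlie objects of $D^b\MHM(V)$.
\item The weights of $H^c_{\hat X}\cO_V$ lie in $\{2d_V-d_{\hat X},\,2d_V-d_{\hat X}+1\}$. For $1\le i\le d_{\hat X}-2$, the module $H^{c+i}_{\hat X}\cO_V$ is pure of weight $2d_V-d_{\hat X}+i+1$.
\item The right hand side of \eqref{eq:F3} is the $E_2$-term of a spectral sequence converging to $H^{-k}\hat T(0)$.
\item Each of \eqref{eq:F1}, \eqref{eq:F3} and, for Gorenstein $\hat X$, \eqref{eq:F2} holds if and only if $X$ has the Betti numbers of $\PP^d$.
\end{enumerate}
\end{thm}

The condition in (4) holds for projective spaces and for quadrics of odd dimension. It fails for all other Grassmannians and whenever the Picard rank is at least two. The smallest counterexample can be checked directly.

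\begin{exa}\label{exa:quadric}
Take $G_0=\mathrm{SL}_2\times\mathrm{SL}_2$, $X=\PP^1\times\PP^1$ and $\mathscr L=\cO(1,1)$. Then $\hat X$ is a quadric in $\C^4$, so it is Gorenstein. The complex $a_+\hat T(0)$ computes $H_\bullet(\fg,\C[\hat X])$, by Lemma~\ref{lem:models}(1). The generator of $\operatorname{Lie}\C^*$ is central and acts invertibly on functions of positive degree. So this homology is $H_\bullet(\C\oplus\mathfrak{sl}_2\oplus\mathfrak{sl}_2,\C)$, of dimension $8$, in agreement with \cite[Proposition 3.6]{GRSW}.

Applying $a_+$ to the right hand side of \eqref{eq:F1} gives a shift of $H^\bullet(Y,\C)\otimes H^\bullet(P,\C)$. Here $Y$ has the Betti numbers of $S^2\times S^3$, and $P$ is homotopy equivalent to $S^1\times S^1$. The total dimension is $16$, so \eqref{eq:F1} is false.
\end{exa}

The isomorphisms in (1) are stated in \cite[Theorem 4.7]{GRSW}, but are deduced there from a lemma that is incorrect (Remark~\ref{rmk:gap}). Our proof writes down a map instead: the inclusion $\C[\hat X]\subseteq\C[G]$ induces $\hat T(0)\to f_+\cO_G$, and we check that its cone has zero fibres. This removes the need for Lie algebroids, equivariant derived categories and a separate colocalization theorem. The proof of (2) dispenses with the blow-up, the decomposition theorem and the second vanishing theorem used in \cite{GRSW}.

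The comparison map is modelled on the toric case, where Schulze and Walther \cite{SW} compare the Euler--Koszul complexes of a semigroup ring and of its group ring. Testing such complexes by fibres and local cohomology follows Steiner \cite{Ste}. The role of the Lie algebra homology of $P$, and the weight argument for its nilradical, are taken from \cite[Section 4]{GRSW}. The duality in Corollary~\ref{cor:dual} is due to G\"orlach and Sevenheck \cite[Theorem 4.6]{GS}; we reprove the case we need. Results related to (2) are in \cite{HP,GLS}.

\medskip

The text is arranged as follows. Section~\ref{sec:cone} computes the local cohomology of cones and proves (2). Section~\ref{sec:direct}, which is independent of it, proves (1). In Section~\ref{sec:orbit} we study the bundle $\pi$ over the open orbit and obtain (3) and (4).

\section{Local cohomology of cones and its weights}\label{sec:cone}

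In this section $X\subseteq\PP V$ may be any smooth connected projective variety of dimension $d>0$. Let $h$ be the hyperplane class. By hard Lefschetz, $h\colon H^{m-2}(X,\Q)\to H^m(X,\Q)$ is injective for $m\le d+1$ and surjective for $m\ge d+1$. The Gysin sequence of $Y\to X$ therefore gives
\begin{equation}\label{eq:gysin}
H^m(Y,\Q)\cong
\begin{cases}
\coker\bigl(h\colon H^{m-2}(X,\Q)(-1)\to H^m(X,\Q)\bigr)&\text{for }m\le d,\\
\ker\bigl(h\colon H^{m-1}(X,\Q)(-1)\to H^{m+1}(X,\Q)\bigr)&\text{for }m\ge d+1.
\end{cases}
\end{equation}
Thus for $i\ge0$ the group $H^{d+1+i}(Y,\Q)$ is pure of weight $d+2+i$. It has dimension one for $i=d$ and vanishes for $i>d$.

We use the functors on mixed Hodge modules from \cite{Sai}, and write $\pQ_Z=\Q^H_Z[d_Z]$. If $\kappa\colon\hat X\to V$ is the inclusion, then $H^m_{\hat X}\cO_V$ underlies $H^m\kappa_*\kappa^!\,\pQ_V$.

\begin{prop}\label{prop:cone}
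We have $H^{c+i}_{\hat X}\cO_V=0$ unless $0\le i\le d-1$, and
\[
H^i\iota_+\cO_Y\cong
\begin{cases}
H^{c+i}_{\hat X}\cO_V&\text{for }i\ne d,\\
\delta&\text{for }i=d.
\end{cases}
\]
The weights of $H^{c+i}_{\hat X}\cO_V$ are as in Theorem~\ref{thm:intro}(2).
\end{prop}

\begin{proof}
The complex $N=\iota_*\pQ_Y$ lies in degrees $\ge0$. The module $H^0N$ contains $\IC=\iota_{!*}\pQ_Y$, which is pure of weight $d+1$. The cone $C$ of $\IC\to N$ is supported at the origin, so $H^iC=i_{0*}H^ia_*C$, where $i_0\colon\{0\}\to V$. Since $V$ is affine, Artin vanishing \cite[4.1.1]{BBD} gives $H^ia_*\IC=0$ for $i>0$. Hence
\[
H^{d+1+i}(Y,\Q)=H^ia_*N\longrightarrow H^ia_*C
\]
is surjective for $i=0$ and bijective for $i>0$. It follows that $H^0N$ has weights in $\{d+1,d+2\}$, and that $H^iN=i_{0*}H^{d+1+i}(Y,\Q)$ is pure of weight $d+2+i$ for $i>0$. In particular $H^d\iota_+\cO_Y\cong\delta$, and the higher cohomology of $\iota_+\cO_Y$ vanishes.

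The adjunction triangle at the origin is
\[
i_{0*}\Q^H(-n)[-n]\longrightarrow\kappa_*\kappa^!\,\pQ_V\longrightarrow N(-c)[-c]\xrightarrow{+1}.
\]
For $i\le d-1$, that is $c+i\le n-2$, it identifies $H^{c+i}_{\hat X}\cO_V$ with $H^iN(-c)$. The twist adds $2c$ to the weights, and $d+1+2c=2d_V-d_{\hat X}$. The rest of the long exact sequence is
\[
0\to H^{n-1}_{\hat X}\cO_V\to\delta\to\delta\to H^n_{\hat X}\cO_V\to0 .
\]
The last module vanishes by the Hartshorne--Lichtenbaum theorem \cite{Har}, as $\hat X$ has no isolated point. Since $\delta$ is simple, the first module vanishes too.
\end{proof}

\section{Derived tautological systems as direct images}\label{sec:direct}

We work with global sections: $R=\C[V]=\C[x_1,\dots,x_n]$, $S=\C[\hat X]$, $D=\Gamma(V,\cD_V)$ and $A=\Gamma(V,\cA_V)$. Left and right $D$-modules are identified by the transposition $x_i^t=x_i$, $\partial_i^t=-\partial_i$.

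For a finite-dimensional Lie algebra $\fq$ and a $\fq$-module $E$, let $C^\bullet(\fq,E)$ and $C_\bullet(\fq,E)$ be the Chevalley--Eilenberg complexes, the second placed in cohomological degrees $\le0$. We use three standard facts \cite[Chapter VI]{Kna}:
\begin{itemize}
\item Poincar\'e duality: $C^\bullet(\fq,E)[\dim\fq]\cong C_\bullet(\fq,E\otimes\det\fq^\vee)$.
\item Shapiro's lemma: $H_\bullet(\fg,\cU(\fg)\otimes_{\cU(\fq)}E)\cong H_\bullet(\fq,E)$ for $\fq\subseteq\fg$.
\item Central elements of $\fq$ act by zero on $H_\bullet(\fq,E)$.
\end{itemize}
The module $\det\fg$ is trivial, because $\fg$ is reductive.

For an $A$-module $M$, define a complex of right $D$-modules by
\[
\Phi(M):=C_\bullet(\fg,M\otimes_RD),\qquad \xi(m\otimes Q)=\xi m\otimes Q+m\otimes Z_V(\xi)Q .
\]
The functor $\Phi$ is exact, since $D$ is free over $R$. We regard $\C[G]$ as an $A$-module, with $R$ acting through $f$ and $\fg$ by left translation. It contains $S$ as a submodule.

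\begin{lem}\label{lem:models}
\leavevmode
\begin{enumerate}
\item $\hat T(\beta)\cong\Phi(S\{-\beta\})$.
\item $f_+\cO_G\cong\Phi(\C[G])$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The standard resolution of an $A$-module $M$ represents $D\otimes^{\mathbb L}_AM$ by the Chevalley--Eilenberg complex of the right $\fg$-module
\begin{equation}\label{eq:right}
D\otimes_RM,\qquad (Q\otimes m)\xi=QZ_V(\xi)\otimes m-Q\otimes\xi m .
\end{equation}
From $Z_V(\xi)=-\sum_{i,j}\mathrm d\rho(\xi)_{ij}x_j\partial_i$ we get $(Z_V(\xi)-\tr\xi)^t=-Z_V(\xi)$. So for $M=S\{\tr-\beta\}$, the map $Q\otimes m\mapsto m\otimes Q^t$ turns the right action of $\xi$ into the left action of $-\xi$ on $S\{-\beta\}\otimes_RD$.

(2) As $G$ is affine, $f_+\cO_G$ is the de Rham complex of the transfer module $\C[G]\otimes_RD$, shifted by $d_G$. The vector fields of left translation trivialize the tangent bundle of $G$, and they are $f$-related to the $Z_V(\xi)$. In this trivialization the shifted de Rham complex is $C^\bullet(\fg,\C[G]\otimes_RD)[d_G]\cong\Phi(\C[G])$.
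\end{proof}

Two lemmas prepare the comparison of these complexes. The first uses the passage to invariant forms familiar from \cite{CE}.

\begin{lem}\label{lem:parabolic}
If $\fp=\operatorname{Lie}P$ acts on $\C[P]$ by left translation, then $H^\bullet(\fp,\C[P]/\C)=0$.
\end{lem}

\begin{proof}
Let $P=U\rtimes L$ be a Levi decomposition. Since $P\cong P_0$ is parabolic in $G_0$, there is a cocharacter $\lambda$ of the centre of $L$ with positive weights on $\fu=\operatorname{Lie}U$. Now $C^\bullet(\fp,\C[P])$ is the algebraic de Rham complex of $P$, and $C^\bullet(\fp,\C)$ is the subcomplex of right invariant forms. We must show that their inclusion is a quasi-isomorphism.

The connected reductive group $L\times L$ acts on both complexes by left and right translation. By Cartan's homotopy formula it acts trivially on their cohomology. So each complex is quasi-isomorphic to its subcomplex of invariants. The forms invariant under right translation by $L$ are
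\[
\C[P/L]\otimes{\textstyle\bigwedge}\fp^\vee\cong\Sym\fu^\vee\otimes{\textstyle\bigwedge}\fp^\vee .
\]
Under left translation, $\lambda$ has weights $<0$ on $\Sym^{>0}\fu^\vee$ and weights $\le0$ on $\bigwedge\fp^\vee$. Hence every $L\times L$-invariant form lies in $\bigwedge\fp^\vee=C^\bullet(\fp,\C)$, and the two complexes have the same invariants.
\end{proof}

The second is the countability argument known from Dixmier's version of Schur's lemma. For $v\in V$, let $K_v$ be the Koszul complex over $R$ on the generators $x_i-v_i$ of the maximal ideal $\fm_v$.

\begin{lem}\label{lem:fibres}
Let $C$ be a complex of $R$-modules of at most countable dimension over $\C$. If $C\otimes_RK_v$ is acyclic for all $v\in V$, then $C$ is acyclic.
\end{lem}

\begin{proof}
Suppose $H^\bullet C\ne0$. If every $x_1-v_1$ with $v_1\in\C$ were bijective on $H^\bullet C$, this would be a vector space over $\C(x_1)$, and so of uncountable dimension over $\C$. Thus for some $v_1$ the cone of $x_1-v_1$ on $C$ is not acyclic. Repeating this with $x_2,\dots,x_n$ produces a $v$ for which $C\otimes_RK_v$ is not acyclic.
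\end{proof}

\begin{thm}\label{thm:main}
The inclusion $S\subseteq\C[G]$ induces a quasi-isomorphism $\Phi(S)\to\Phi(\C[G])$. Hence $\hat T(0)\cong f_+\cO_G$.
\end{thm}

\begin{proof}
Put $M=\C[G]/S$. By Lemma~\ref{lem:fibres}, it suffices to show that $\Phi(M)\otimes_RK_v$ is acyclic for each $v\in V$.

The left $D$-module $D/D\fm_v\cong H^n_{\fm_v}(R)$ has two resolutions by $R$-flat $D$-modules, namely $D\otimes_RK_v$ and the \v Cech complex on the $x_i-v_i$. Comparing them gives isomorphisms of $\fg$-modules
\[
H_i(M\otimes_RD\otimes_RK_v)\cong\Tor^R_i(M,D/D\fm_v)\cong H^{n-i}_{\fm_v}(M).
\]
Taking Koszul homology first in the double complex $\Phi(M)\otimes_RK_v$, we are reduced to proving
\begin{equation}\label{eq:goal}
H_\bullet\bigl(\fg,H^i_{\fm_v}(M)\bigr)=0\qquad\text{for all }i.
\end{equation}
This is clear for $v\notin\hat X$, since $M$ is an $S$-module.

\smallskip
\emph{The case $v=0$.} As $0\notin f(G)$, we have $H^i_{\fm_0}(M)\cong H^{i+1}_{\fm_0}(S)$. The degree zero part of this graded module is $H^0(X,\cO_X)/S_0$ for $i=0$ and $H^i(X,\cO_X)$ for $i>0$. These groups vanish \cite{Bot}. The generator of $\operatorname{Lie}\C^*$ acts as minus the degree, so it acts invertibly. It is central in $\fg$, and \eqref{eq:goal} follows.

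\smallskip
\emph{The case $v\in Y$.} We treat $v=y_0$; for other points, replace $P$ by the conjugate that fixes $v$. Since $\pi$ is affine and faithfully flat, $M|_Y=\pi_*\cO_G/\cO_Y$ is flat over $Y$, with fibre $\C[P]/\C$ at $v$. Hence $H^i_{\fm_v}(M)=0$ for $i\ne d_Y$, and
\[
H^{d_Y}_{\fm_v}(M)=M\otimes_SB,\qquad\text{where }B=H^{d_Y}_{\{v\}}\cO_Y .
\]
Filter $B$ by the annihilators $B_k$ of $\fm_v^{k+1}$. Then $B_0=\det T_vY$, and differentiation gives $B_k/B_{k-1}\cong\Sym^kT_vY\otimes B_0$. For $b\in B_k$ and $\xi\in\fg$, we have $\xi(m\otimes b)\equiv m\otimes\xi b$ modulo $M\otimes_SB_k$. Since $T_vY\cong\fg/\fp$, the Poincar\'e--Birkhoff--Witt theorem shows that the natural map
\[
\cU(\fg)\otimes_{\cU(\fp)}(M\otimes_SB_0)\longrightarrow M\otimes_SB
\]
is bijective on graded pieces, and so is bijective. As a $\fp$-module, $B_0\cong\det(\fg/\fp)\cong\det\fp^\vee$. Shapiro's lemma and Poincar\'e duality now give
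\[
H_j(\fg,M\otimes_SB)\cong H_j\bigl(\fp,(\C[P]/\C)\otimes\det\fp^\vee\bigr)\cong H^{d_P-j}(\fp,\C[P]/\C),
\]
which is zero by Lemma~\ref{lem:parabolic}.
\end{proof}

\begin{cor}\label{cor:dual}
If $\hat X$ is Gorenstein, then $\hat T(\gamma)\cong(\DD\hat T(0))[d_P]\cong f_\dag\cO_G[d_P]$.
\end{cor}

\begin{proof}
We have $\omega_V\cong R\{-\tr\}$. Choose a finite resolution $F$ of $S\{\tr\}=S\otimes\omega_V^\vee$ by $G$-equivariant free $R$-modules of finite rank, for instance the minimal graded one. By \eqref{eq:right}, the Chevalley--Eilenberg complex of $D\otimes_RF$ is a finite free complex representing $\hat T(0)$. Applying $\Hom_D(-,D)[n]$ to it yields
\[
\DD\hat T(0)\cong C^\bullet(\fg,F^\vee\otimes_RD)[n]\cong\Phi(F^\vee)[n-d_G].
\]
Since $S$ is Cohen--Macaulay, the only cohomology of $F^\vee$ is $\omega_S=\Ext^c_R(S,\omega_V)$, in degree $c$. As $n-c-d_G=-d_P$, we get $\DD\hat T(0)\cong\Phi(\omega_S)[-d_P]$.

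The graded module $\omega_S$ is free of rank one, and its part of lowest degree is a $G$-stable line. So $\omega_S$ is a twist of $S$ by a character. It restricts to $\omega_Y$, and all units on $Y$ are constant because $d>0$. Hence the character is $-\gamma$. Now apply Lemma~\ref{lem:models}(1) and Theorem~\ref{thm:main}.
\end{proof}

Thus $\hat T(0)$ underlies $f_*\pQ_G$ and $\hat T(\gamma)$ underlies $f_!\pQ_G[d_P]$. This completes the proof of Theorem~\ref{thm:intro}(1).

\begin{rmk}\label{rmk:nonred}
The introduction of \cite{GRSW} allows any connected linear algebraic group $G_0$. The assertion about Hodge modules remains true in that generality. Write $G=N\rtimes G'$, with $N$ the unipotent radical and $G'=\C^*\times G_0'$ reductive, and use primes for objects attached to $G'$. The group $N$ acts trivially on $X$ and has no characters, so it acts trivially on $V$. The complex of $G_0'$-modules $C_\bullet(\fn,\C)$ splits. Hence, for $\beta\in\{0,\gamma\}$,
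\[
\hat T(\beta)\cong\bigoplus_q\Phi'\bigl(H_q(\fn,\C)\otimes S\{-\beta\}\bigr)[q].
\]
Let $W$ be an irreducible $G_0'$-module of highest weight $\mu\neq0$, and let $\fp'=\fu\rtimes\fl$. By Kostant's theorem \cite{Kos}, the highest weights of the $\fl$-module $H^\bullet(\fu,W)$ have the form $w(\mu+\varrho)-\varrho$, where $w$ is in the Weyl group and $\varrho$ is the half sum of the positive roots. None of them is zero, so $H^\bullet(\fp',W)=0$.

The proof of Theorem~\ref{thm:main}, run with $M=W\otimes S$, then shows that $\Phi'(W\otimes S)$ is acyclic. By the duality in Corollary~\ref{cor:dual}, so is $\Phi'(W^\vee\otimes\omega_S)$. Therefore $\hat T(\beta)\cong\hat T'(\beta)\otimes H_{-\bullet}(\fn,\C)^{G_0'}$, which underlies an object of $D^b\MHM(V)$.
\end{rmk}

\section{The open orbit and the product formulas}\label{sec:orbit}

We return to reductive $G_0$. All complexes below are regular holonomic, and we use the Riemann--Hilbert correspondence freely. Singular cohomology has coefficients in $\C$.

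The map $\pi$ is a principal bundle with connected structure group $P$. So $R^j\pi_*\C_G$ is constant, that is, $H^{j-d_P}\pi_+\cO_G\cong\cO_Y\otimes H^j(P)$. By Theorem~\ref{thm:main}, there is a spectral sequence
\begin{equation}\label{eq:ss}
E_2^{ij}=H^i\iota_+\cO_Y\otimes H^j(P)\ \Longrightarrow\ H^{i+j-d_P}\hat T(0).
\end{equation}
By Proposition~\ref{prop:cone}, the sum of the terms with $i+j=d_P-k$ is the right hand side of \eqref{eq:F3}. This proves Theorem~\ref{thm:intro}(3). The same sum is also $H^{-k}$ of the right hand side of \eqref{eq:F1}.

For the last part we need Hopf's theorem \cite{Hop}. A connected linear algebraic group of rank $r$ retracts onto a maximal compact subgroup, and its cohomology is an exterior algebra on $r$ generators of odd degree. The maximal compact subgroups of $G$ and $P$ have real dimensions $d_G$ and $d_P-d$.

\begin{thm}\label{thm:split}
The following are equivalent:
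\begin{enumerate}
\item[(a)] $X$ has the Betti numbers of $\PP^d$;
\item[(b)] formula \eqref{eq:F1} holds;
\item[(c)] formula \eqref{eq:F3} holds.
\end{enumerate}
If $\hat X$ is Gorenstein, they are also equivalent to \eqref{eq:F2}.
\end{thm}

\begin{proof}
We have just seen that (b) implies (c). By Corollary~\ref{cor:dual}, the formulas \eqref{eq:F1} and \eqref{eq:F2} are dual to each other. The space $Y$ retracts onto a closed oriented manifold of dimension $2d+1$. By \eqref{eq:gysin} and Poincar\'e duality, (a) is therefore equivalent to $H^m(Y)=0$ for $0<m\le d$, and also to $\dim H^\bullet(Y)=2$.

\smallskip
(a)$\Rightarrow$(b). If $G_0$ has rank $r$, then
\[
\dim H^\bullet(G)=2^{r+1}=\dim H^\bullet(Y)\cdot\dim H^\bullet(P).
\]
So the Leray spectral sequence of $\pi$ degenerates, and $H^\bullet(G)\to H^\bullet(P)$ is surjective. As in the Leray--Hirsch theorem, lifts of a homogeneous basis of $H^\bullet(P)$ define a morphism
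\[
\bigoplus_j\C_Y\otimes H^j(P)[-j]\longrightarrow R\pi_*\C_G ,
\]
which is an isomorphism on stalks. Thus $\pi_+\cO_G\cong\cO_Y\otimes a_+\cO_P$. Apply $\iota_+$ and Theorem~\ref{thm:main}.

\smallskip
(c)$\Rightarrow$(a). Let $C$ be either side of \eqref{eq:F1}. Since $H^j(P)=0$ for $j>d_P-d$, the module $H^qC$ is supported at the origin for $q>-d$. Consider the spectral sequence $H^pa_+H^qC\Rightarrow H^{p+q}a_+C$. Its terms with $p>0$ vanish, because $V$ is affine. Its terms with $p<0$ and $q>-d$ vanish because of the support. Hence
\begin{equation}\label{eq:top}
H^{-k}a_+C\cong H^0a_+H^{-k}C\qquad\text{for }k\le d .
\end{equation}
By (c), the two choices of $C$ have isomorphic cohomology modules. So \eqref{eq:top} gives
\[
H^{d_G-k}(G)\cong H^{d_G-k}(Y\times P)\qquad\text{for }k\le d .
\]
Both spaces retract onto closed oriented manifolds of real dimension $d_G$. By Poincar\'e duality, their Betti numbers also agree in degrees $\le d$. For the Poincar\'e polynomials, this and Hopf's theorem give
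\[
p_Y(t)\equiv\frac{p_G(t)}{p_P(t)}=\prod_{m\text{ odd}}(1+t^m)^{e_m}\pmod{t^{d+1}},\qquad e_m\in\Z .
\]
Consequently, if $H^m(Y)\neq0$ for some $m$ with $0<m\le d$, the least such $m$ is odd. But by \eqref{eq:gysin} this group is a quotient of $H^m(X)$, which vanishes for odd $m$ by the Bruhat decomposition. So there is no such $m$.
\end{proof}

This finishes the proof of Theorem~\ref{thm:intro}.

\begin{rmk}
For every $X$, formula \eqref{eq:top} gives
\[
H^{-k}\hat T(0)\cong\delta\otimes H^{d_G-k}(G)\qquad\text{for }k<d .
\]
In Example~\ref{exa:quadric} we thus have $H^{-1}\hat T(0)\cong\delta$, whereas \eqref{eq:F3} predicts $\delta\oplus\delta$. In particular, \eqref{eq:ss} does not degenerate there.
\end{rmk}

\begin{rmk}\label{rmk:gap}
The product formulas in \cite{GRSW} rest on Lemma 4.1 of that paper, which claims that $\pi_+\cO_G\cong\cO_Y\otimes a_+\cO_P$ whenever $P$ is connected. Its proof uses that two complexes on $Y$ are isomorphic once their inverse images on $G$ are. This is true for modules but not for complexes. Indeed, the claimed isomorphism would force $H^\bullet(G)\cong H^\bullet(Y)\otimes H^\bullet(P)$, which fails in Example~\ref{exa:quadric}.
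\end{rmk}

\begin{thebibliography}{GRSSW26}

\bibitem[BBD82]{BBD}
A.~A. Beilinson, J.~Bernstein, and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982), 5--171.

\bibitem[Bot57]{Bot}
R.~Bott, \emph{Homogeneous vector bundles}, Ann. of Math. (2) \textbf{66} (1957), 203--248.

\bibitem[CE48]{CE}
C.~Chevalley and S.~Eilenberg, \emph{Cohomology theory of Lie groups and Lie algebras}, Trans. Amer. Math. Soc. \textbf{63} (1948), 85--124.

\bibitem[GLS25]{GLS}
R.~Garc\'ia L\'opez and C.~Sabbah, \emph{Hodge--Lyubeznik numbers}, C. R. Math. Acad. Sci. Paris \textbf{363} (2025), 213--221.

\bibitem[GRSSW26]{GRSSW}
P.~G\"orlach, T.~Reichelt, C.~Sevenheck, A.~Steiner, and U.~Walther, \emph{Tautological systems, homogeneous spaces and the holonomic rank problem}, J. \'Ec. polytech. Math. \textbf{13} (2026), 519--591.

\bibitem[GRSW26]{GRSW}
P.~G\"orlach, T.~Reichelt, C.~Sevenheck, and U.~Walther, \emph{Tautological systems and local cohomology}, arXiv:2607.14602, July 2026.

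\bibitem[GS25]{GS}
P.~G\"orlach and C.~Sevenheck, \emph{Duality theory of tautological systems}, arXiv:2510.01980, 2025.

\bibitem[Har68]{Har}
R.~Hartshorne, \emph{Cohomological dimension of algebraic varieties}, Ann. of Math. (2) \textbf{88} (1968), 403--450.

\bibitem[Hop41]{Hop}
H.~Hopf, \emph{\"Uber die Topologie der Gruppen-Mannigfaltigkeiten und ihre Verallgemeinerungen}, Ann. of Math. (2) \textbf{42} (1941), 22--52.

\bibitem[HP16]{HP}
R.~Hartshorne and C.~Polini, \emph{Simple $\cD$-module components of local cohomology modules}, arXiv:1606.01278, 2016.

\bibitem[HTT08]{HTT}
R.~Hotta, K.~Takeuchi, and T.~Tanisaki, \emph{$\cD$-modules, perverse sheaves, and representation theory}, Progress in Mathematics, vol. 236, Birkh\"auser, 2008.

\bibitem[Kna88]{Kna}
A.~W. Knapp, \emph{Lie groups, Lie algebras, and cohomology}, Mathematical Notes, vol. 34, Princeton University Press, 1988.

\bibitem[Kos61]{Kos}
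B.~Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. (2) \textbf{74} (1961), 329--387.

\bibitem[Sai90]{Sai}
M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 221--333.

\bibitem[Ste17]{Ste}
A.~Steiner, \emph{$A$-hypergeometric modules and Gauss--Manin systems}, arXiv:1712.00500, 2017.

\bibitem[SW09]{SW}
M.~Schulze and U.~Walther, \emph{Hypergeometric D-modules and twisted Gau\ss--Manin systems}, J. Algebra \textbf{322} (2009), 3392--3409.

\end{thebibliography}

\end{document}
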